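\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{dfn}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cat}{\mathrm{CAT}(0)}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\calu}{\mathcal{U}}
\newcommand{\calw}{\mathcal{W}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\med}{\mathrm{med}}

\begin{document}

\title{Some separable subgroups of virtually special groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the fundamental group of a compact, virtually special cube complex. We prove that a subgroup of $G$ is separable and virtually compact special whenever it acts cofinitely on a median subalgebra of the universal cover. It follows that a subgroup that is quasiconvex for the $\cat$ metric is separable if it is hyperbolic, or if $G$ does not contain $\Z^3$. This settles the separability of $\cat$-quasiconvex subgroups for special square complexes, and in particular for all two-dimensional right-angled Artin groups; Hsu and Wise had treated those defined by trees. An example shows that the subgroups in question need not be virtual retracts.
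\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a group acting properly and cocompactly on a $\cat$ cube complex $X$. The action is \emph{virtually special} if a subgroup of finite index acts freely with special quotient, in the sense of Haglund--Wise \cite{HW}. A group with such an action is \emph{virtually compact special}. A subset of $G$ is \emph{separable} if it is closed in the profinite topology. For a subgroup, this means that it is an intersection of subgroups of finite index.

There are two natural metrics on $X$: the combinatorial metric on its one-skeleton and the $\cat$ metric. We call a subgroup $H<G$ \emph{combinatorially quasiconvex}, or \emph{$\cat$-quasiconvex}, if all geodesics of the relevant metric with endpoints in an orbit of $H$ lie in a fixed neighborhood of that orbit. The second condition is much weaker than the first. It holds for every subgroup of $\Z^n$, and for the diagonal in $F_2\times F_2$.

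Hsu and Wise \cite{HsuWise} proved that subgroups of both kinds are separable in a right-angled Artin group whose defining graph is a tree. For combinatorially quasiconvex subgroups the restriction was removed by Haglund \cite{Hag} and Haglund--Wise \cite[Corollary 7.9]{HW}, whose results apply to all virtually special actions. To our knowledge the corresponding problem for the $\cat$ metric has remained open, even for two-dimensional right-angled Artin groups. Our first theorem solves it in dimension two, and for hyperbolic subgroups in every dimension.

\begin{thm}\label{cat0 sep}
Let $G$ act properly, cocompactly and virtually specially on a $\cat$ cube complex $X$, and let $H<G$ be $\cat$-quasiconvex. Suppose that either
\begin{enumerate}
\item $G$ does not contain $\Z^3$, as is the case when $\dim X\leq 2$; or
\item $H$ is a hyperbolic group.
\end{enumerate}
Then $H$ is separable in $G$.
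\end{thm}

\begin{cor}\label{triangle-free}
In a right-angled Artin group defined by a finite triangle-free graph, every subgroup that is quasiconvex for the standard $\cat$ metric is separable.
\end{cor}

Some geometric hypothesis is needed here, because the group defined by a path with four vertices already has non-separable finitely generated subgroups \cite{NibloWise}. The proof uses less than $\cat$-quasiconvexity, however. It suffices that any two points of an orbit be joined by \emph{at least one} combinatorial geodesic that stays uniformly near the orbit.

Theorem \ref{cat0 sep} comes from a result that has no hypothesis on dimension or hyperbolicity. A \emph{median subalgebra} of $X$ is a non-empty set of vertices that contains the median of any three of its elements. Following Fioravanti--Levcovitz--Sageev \cite{FLS}, we call $H$ \emph{median-cocompact} if it preserves a median subalgebra and acts on it \emph{cofinitely}, that is, with finitely many orbits.

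\begin{thm}\label{median sep}
Let $G$ act properly, cocompactly and virtually specially on a $\cat$ cube complex. Then every median-cocompact subgroup of $G$ is separable in $G$ and is virtually compact special.
\end{thm}

Fioravanti showed that the fixed subgroup of a coarse-median preserving automorphism of a cocompactly cubulated group is median-cocompact, and hence cocompactly cubulated \cite[Theorem B and its proof]{Fio}. He also showed that every automorphism of a right-angled Coxeter group is coarse-median preserving \cite[Proposition A]{Fio}. Theorem \ref{median sep} strengthens his conclusion in the special case.

\begin{cor}\label{fixed}
With $G$ as in Theorem \ref{median sep}, the fixed subgroup of a coarse-median preserving automorphism of $G$ is virtually compact special. This applies to every automorphism of a right-angled Coxeter group.
\end{cor}

The usual way to separate a subgroup of a special group is to exhibit it as a \emph{virtual retract}, a retract of a subgroup of finite index. This is what is done in \cite{Hag} and \cite{HW}. It is also what Chesebro--DeBlois--Wilton do for relatively quasiconvex subgroups when $G$ is hyperbolic relative to abelian subgroups \cite[Theorem 1.3]{CDW}, so that for those groups the separability statements above were known. No such argument can prove even Corollary \ref{triangle-free}.

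\begin{prop}\label{no retract}
There is a two-dimensional right-angled Artin group with a $\cat$-quasiconvex free subgroup that is not a virtual retract.
\end{prop}

The proof of Theorem \ref{median sep} has two parts. We may assume that $H$ lies in a right-angled Artin group $A$ and acts cofinitely on a connected median subalgebra $M$, whose edges are then labeled by the generators of $A$. In Section \ref{sec:polygons} we construct a finite cover of a special complex in which the subcomplexes spanned by sets of labels intersect in the same way as in the universal cover, at all vertices at once. The starting point is a theorem of Otto about covers of graphs \cite{Otto}. In Section \ref{sec:separability} we apply this to $M/H$, and use the cover to make $A$ act on a finite product of finite sets, with each generator changing only one coordinate. This action separates $H$. Section \ref{sec:quasiconvex} deduces Theorem \ref{cat0 sep}.

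We do not settle the problem for the $\cat$ metric in full. It remains open for non-hyperbolic subgroups that are not median-cocompact, which can occur only if $G$ contains $\Z^3$. Section \ref{sec:examples} gives an example of such a subgroup, along with the proof of Proposition \ref{no retract}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Cube complexes}\label{sec:cubes}

Our $\cat$ cube complexes are locally finite and finite-dimensional, and we identify a full subcomplex with its vertex set. Unless the $\cat$ metric is named, geodesics and the distance $d$ are combinatorial. We write $\calw(x,y)$ for the set of hyperplanes separating vertices $x$ and $y$, and $I(x,y)$ for the set of vertices on geodesics between them. The \emph{median} $\med(x,y,z)$ is the unique vertex common to $I(x,y)$, $I(y,z)$ and $I(z,x)$. It lies on the side of each hyperplane that contains at least two of $x$, $y$, $z$, and it is $1$-Lipschitz in each variable.

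For a convex subcomplex $Q$, the \emph{gate map} $\pi_Q$ sends a vertex to the nearest vertex of $Q$. We use the following standard facts about a second convex subcomplex $C$; see for instance \cite[\S 2]{BHS}.
\begin{itemize}
\item[(G1)] If $C$ meets $Q$ then $\pi_Q(C)=C\cap Q$.
\item[(G2)] Let $D$ be the set of vertices of $C$ at minimal distance from $Q$. Then $D$ is convex and $\pi_Q(C)=\pi_Q(D)$. Each hyperplane that crosses $D$ also crosses $Q$, and crosses every hyperplane of $\calw(x,\pi_Q(x))$ for $x\in D$.
\end{itemize}

Let $\Gamma$ be a finite simplicial graph with vertex set $V$. The right-angled Artin group $A=A_\Gamma$ is generated by $V$, subject to the relations that adjacent vertices commute. The universal cover $X_\Gamma$ of its Salvetti complex is a $\cat$ cube complex with vertex set $A$. Its edges and hyperplanes are labeled by $V$, and hyperplanes that cross have adjacent labels. We write $\lk(v)$ for the set of neighbors of $v$ in $\Gamma$.

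For $S\subset V$, let $A_S$ be the subgroup generated by $S$. It is the right-angled Artin group of the subgraph spanned by $S$, its left cosets are convex, and $A_S\cap A_T=A_{S\cap T}$. Killing the generators outside $S$ defines a retraction $\rho_S\colon A\to A_S$. Since $A$ is residually finite, $A_S$ is therefore separable.

We need two results of Haglund and Wise.

\begin{thm}[\cite{HW}, Proposition 3.10 and Theorem 4.2]\label{HW embed}
Suppose $G$ acts properly, cocompactly and virtually specially on $X$. Then some finite-index subgroup $G_0$ embeds in a right-angled Artin group $A_\Gamma$, and $X$ embeds $G_0$-equivariantly as a convex subcomplex of $X_\Gamma$. The vertices of $\Gamma$ are the $G_0$-orbits of hyperplanes of $X$, and each hyperplane is labeled by its orbit.
\end{thm}

\begin{thm}[\cite{HW}, Theorem 9.19]\label{HW criterion}
Suppose $G$ acts freely and cocompactly on a $\cat$ cube complex. If the stabilizer of each hyperplane is separable in $G$, and so is the product of the stabilizers of any two crossing hyperplanes, then the action is virtually special.
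\end{thm}

\subsection{Median subalgebras}\label{sec:median}

Call a set of vertices \emph{connected} if it spans a connected subgraph. Let $M$ be a connected median subalgebra of $X$, and let $x\neq y$ be points of $M$. Applying $\med(x,y,\cdot)$ to a path in $M$ from $x$ to $y$ produces a neighbor of $x$ in $M\cap I(x,y)$. By induction, $x$ and $y$ are joined by a geodesic of $X$ that lies in $M$.

It follows that $M$ spans a median graph, and hence a $\cat$ cube complex \cite{Chepoi}. Two of its edges are dual to the same hyperplane of $M$ if and only if they are dual to the same hyperplane of $X$. However, hyperplanes that cross in $X$ need not cross in $M$.

The next lemma is essentially contained in \cite[\S 4]{Fio}.

\begin{lemma}\label{connected}
Let $H$ act on $X$ and let $o$ be a vertex. Then $H$ is median-cocompact if and only if the medians of all triples in $Ho$ lie in a bounded neighborhood of $Ho$. In this case, every finite set of vertices lies in a connected median subalgebra on which $H$ acts cofinitely.
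\end{lemma}

\begin{proof}
The condition is necessary because the median is Lipschitz. Assume that it holds, and let $B$ be an $H$-invariant cofinite set of vertices. Then $\med(B,B,B)$ contains $B$ and lies in a bounded neighborhood of $Ho$, so it too is cofinite. It is connected if $B$ is. The subalgebra generated by $B$ is reached after at most $2\dim X$ iterations of this operation, by a result of Bowditch (see \cite[Lemma 2.2]{FLS}). This subalgebra is thus cofinite, and it is connected if $B$ is. In particular $Ho$ generates a cofinite subalgebra $M_0$.

It remains to find a connected $B$ containing a given finite set. Say that distinct $x,y\in M_0$ are \emph{consecutive} if $I(x,y)\cap M_0=\{x,y\}$. Any two points of $M_0$ are linked by a chain of consecutive points. If $y\neq y'$ are both consecutive to $x$ then $\med(x,y,y')=x$, so geodesics from $x$ to $y$ and to $y'$ begin with different edges. Hence there are only finitely many $H$-orbits of consecutive pairs. Let $B$ be the union of $M_0$, the intervals between consecutive pairs, and the $H$-translates of finitely many paths joining the given set to $o$.
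\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lifting polygons}\label{sec:polygons}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The aim of this section is Corollary \ref{exact}, which concerns intersections of two subcomplexes. It is related to Shepherd's theorem on virtually connected intersections \cite{Shep}, which deals with elevations through a single basepoint. We need the conclusion at every basepoint of one cover. To obtain it by induction we have to consider longer cycles of subcomplexes, as one does when separating products of subgroups \cite{RZ,ShepProd}.

\begin{dfn}
Let $G$ act freely on the vertices of a graph. A \emph{piece} is a non-empty set of vertices $C$ together with a chosen subgroup $G_C<G$ that preserves it. The translate $gC$ is given the group $gG_Cg^{-1}$. For $N<G$, put $N_C=N\cap G_C$.

Let $\calf$ be a $G$-invariant family of pieces. An \emph{$N$-polygon} of length $l\geq1$ in $\calf$ consists of pieces $C_1,\dots,C_l\in\calf$ and vertices $x_0,\dots,x_l$, such that $x_{i-1},x_i\in C_i$ for each $i$ and $x_l=nx_0$ for some $n\in N$. The element $n$ is its \emph{holonomy}. The polygon \emph{lifts} if
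\[ n\in N_{C_l}\cdots N_{C_2}N_{C_1}. \]
We say that $N$ has property $P_m(\calf)$ if every $N$-polygon of length at most $m$ in $\calf$ lifts.
\end{dfn}

Two operations on $N$-polygons will be useful. To \emph{rotate} is to pass to the pieces $C_2,\dots,C_l,nC_1$ and the vertices $x_1,\dots,x_l,nx_1$. To \emph{slide at $i$} by an element $k\in N_{C_i}$ is to replace $x_j$ by $kx_j$ for $j\geq i$, and $C_j$ by $kC_j$ for $j>i$. Sliding changes the holonomy to $kn$.

\begin{lemma}\label{moves}
Neither rotating nor sliding affects whether a polygon lifts.
\end{lemma}

\begin{proof}
The rotated polygon lifts if and only if $n=(nkn^{-1})w$ for some $k\in N_{C_1}$ and $w\in N_{C_l}\cdots N_{C_2}$. This equation is equivalent to $n=wk$. The polygon obtained by sliding lifts if and only if
\[ kn\in kN_{C_l}\cdots N_{C_{i+1}}k^{-1}N_{C_i}\cdots N_{C_1}, \]
and $k^{-1}N_{C_i}=N_{C_i}$.
\end{proof}

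\subsection{Polygons in trees}

Let $\widehat\calg\to\calg$ be a covering of graphs, and let $\alpha$ be a set of edges of $\calg$. For a vertex $y$ of $\widehat\calg$, denote by $[y]_\alpha$ the set of vertices that can be reached from $y$ along edges lying over $\alpha$. A \emph{coset cycle} of length $l\geq2$ is a sequence of vertices $y_i$ of $\widehat\calg$ and edge sets $\alpha_i$ of $\calg$, indexed by $\Z/l$, such that for every $i$
\[ y_i\in[y_{i-1}]_{\alpha_i}\qquad\text{and}\qquad [y_{i-1}]_{\alpha_{i-1}\cap\alpha_i}\cap[y_i]_{\alpha_i\cap\alpha_{i+1}}=\emptyset. \]

\begin{thm}[Otto \cite{Otto}]\label{Otto}
For every finite connected graph $\calg$ and every $m\geq2$, there is a finite connected cover of $\calg$ with no coset cycle of length at most $m$.
\end{thm}

Otto phrases this as the existence of a finite \emph{$m$-acyclic groupoid} generated by the edges of $\calg$. A component of the Cayley graph of that groupoid is the required cover, and the sets $[y]_\alpha$ are its cosets. See \cite{ABO} for a closely related construction.

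\begin{lemma}\label{trees}
Let $F$ act freely and cocompactly on a tree $T$. Let $\calf$ consist of finitely many orbits of pieces, each a subtree $C$ on which $F_C$ acts cocompactly. Then for each $m$, some finite-index subgroup of $F$ has property $P_m(\calf)$.
\end{lemma}

\begin{proof}
For $C\in\calf$, the elements $f$ with $fC\cap C\neq\emptyset$ form finitely many double cosets of $F_C$. The group $F_C$ is finitely generated, so it is separable in the free group $F$ \cite{Hall}. Hence there is a normal subgroup $F_1$ of finite index such that, for all $C\in\calf$,
\begin{equation}\label{embedded}
f\in F_1\ \text{ and }\ fC\cap C\neq\emptyset\quad\Longrightarrow\quad f\in F_C.
\end{equation}
Let $\calg=T/F_1$. By (\ref{embedded}), each $C\in\calf$ is a component of the preimage of its image in $\calg$. Theorem \ref{Otto} gives a finite-index subgroup $N<F_1$ such that the cover $T/N\to\calg$ has no coset cycle of length at most $m$.

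We show by induction on $l\leq m$ that $N$-polygons of length $l$ lift. The case $l=1$ is (\ref{embedded}). For $l\geq2$, let $y_i$ be the image of $x_i$ in $T/N$, and let $\alpha_i$ be the set of edges in the image of $C_i$ in $\calg$. These do not form a coset cycle. After rotating, we may therefore assume that $[y_0]_{\alpha_l\cap\alpha_1}$ meets $[y_1]_{\alpha_1\cap\alpha_2}$. Lifting to $T$, we obtain a vertex $a$ and an element $f\in N$ with
\[ a\in n^{-1}C_l\cap C_1\qquad\text{and}\qquad fa\in C_1\cap C_2. \]
By (\ref{embedded}), $f\in N_{C_1}$. The pieces $C_2,\dots,C_l$ and the vertices $fa,x_2,\dots,x_{l-1},na$ form an $N$-polygon of length $l-1$ with holonomy $nf^{-1}$. By induction $nf^{-1}\in N_{C_l}\cdots N_{C_2}$, so the original polygon lifts.
\end{proof}

\subsection{Polygons in right-angled Artin groups}

Now let $A=A_\Gamma$ act on $X_\Gamma$. Given a piece $C$ with group $G_C$, a vertex $x\in C$ and a subset $S\subset V$, the \emph{$S$-leaf} of $C$ through $x$ is the piece
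\[ C\cap xA_S\qquad\text{with group}\qquad G_C\cap xA_Sx^{-1}. \]
An element of $G_C$ that takes some vertex of this leaf into the leaf belongs to the group of the leaf. So if $C$ is convex and $G_C$ acts on it cofinitely, then the leaves of $C$ have the same two properties, and they fall into finitely many $G_C$-orbits.

Fix a convex subcomplex $Z\subset X_\Gamma$ and a subgroup of $A$ that acts on it cofinitely, and regard these as a piece. For $U\subset V$, let $\calf(U)$ consist of
\begin{itemize}
\item all $A$-translates of $S$-leaves of $Z$, for $S\subset U$; and
\item all cosets $gA_S$, with group $gA_Sg^{-1}$, for arbitrary $S\subset V$.
\end{itemize}
This family has finitely many $A$-orbits and is closed under taking leaves. It is also closed under gate maps, in the following sense.

\begin{lemma}\label{gates}
Let $C\in\calf(U)$, and let $Q$ be a left coset of $A_R$ for some $R\subset V$. Then $\pi_Q(C)$ underlies a piece of $\calf(U)$ whose group is contained in $G_C$.
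\end{lemma}

\begin{proof}
Take $D\subset C$ as in (G2), fix $x\in D$, and write $\pi_Q(x)=xw$ with $w$ a reduced word. Let $S$ be the set of elements of $R$ adjacent to every letter of $w$. By (G2), $D\subset xA_S$. Conversely, suppose $s\in A_S$ and $xs\in C$. Then $xsw=xws$ lies in $Q$, at distance $|w|=d(C,Q)$ from $xs$. Hence $xs\in D$ and $\pi_Q(xs)=xws$.

Thus $D$ is the $S$-leaf of $C$ through $x$, and $\pi_Q(C)$ is its translate by $xwx^{-1}$. This element centralizes $xA_Sx^{-1}$, so the translate has the same group as $D$.
\end{proof}

\begin{prop}\label{polygons}
For every $U\subset V$ and every $m$, some finite-index subgroup of $A$ has property $P_m(\calf(U))$.
\end{prop}

\begin{proof}
We use induction on $|U|$, for all $m$ simultaneously. Every piece of $\calf(\emptyset)$ is a coset, so $A$ itself has property $P_m(\calf(\emptyset))$: the holonomy is the product of the elements $x_ix_{i-1}^{-1}\in G_{C_i}$.

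Now let $v\notin U$, put $\calf=\calf(U\cup\{v\})$, and let $N_0$ be a finite-index subgroup with property $P_{m+1}(\calf(U))$. Call the left cosets of $A_{V-\{v\}}$ \emph{chambers}. Let $T$ be the tree whose vertices are the chambers and whose edges are the hyperplanes labeled $v$. A geodesic of $X_\Gamma$ projects to a geodesic of $T$. If a piece of $\calf$ meets a chamber, then the intersection is a leaf that belongs to $\calf(U)$, and its group stabilizes the chamber.

Let $K\lhd N_0$ be generated by the stabilizers in $N_0$ of all chambers. By Bass--Serre theory, $\overline T=T/K$ is a tree on which $F=N_0/K$ acts freely and cocompactly.

\begin{claim}
$K$ has property $P_m(\calf)$.
\end{claim}

\begin{proof}[Proof of claim]
Given a $K$-polygon of length $l\leq m$, let $\tau_i$ be the geodesic of $T$ from the chamber of $x_{i-1}$ to that of $x_i$. Since $C_i$ is convex, it is crossed by each hyperplane that occurs as an edge of $\tau_i$. We use induction on the total length of the $\tau_i$.

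If this is zero, all the $x_i$ lie in a chamber $W$. Replacing each $C_i$ by the leaf $C_i\cap W$ gives an $N_0$-polygon in $\calf(U)$, which lifts. The resulting factors of the holonomy stabilize $W$, so they lie in $K$, as required.

Otherwise $\tau_1\cdots\tau_l$ projects to a non-trivial closed path in the tree $\overline T$, which must backtrack. So $\tau_1\cdots\tau_l$ enters some chamber $W$ by an edge $e$ and leaves by an edge $e'$ with the same image in $\overline T$. There is then $k\in K$ with $kW=W$ and $ke=e'$. Say $e$ belongs to $\tau_i$ and $e'$ to $\tau_j$, where $i\leq j$. The vertices $x_i,\dots,x_{j-1}$ lie in $W$.

Let $Q$ and $Q'$ be the sets of vertices of $W$ adjacent to the hyperplanes $e$ and $e'$. They are cosets of $A_{\lk(v)}$, and $kQ=Q'$. Choose $p\in C_i\cap Q$ and $p'\in C_j\cap Q'$. The pieces and vertices
\[ C_i\cap W,\ \dots,\ C_j\cap W,\ Q'\qquad\text{and}\qquad p,\ x_i,\ \dots,\ x_{j-1},\ p',\ kp \]
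form an $N_0$-polygon in $\calf(U)$ of length at most $m+1$. It lifts, so
\[ k=k'k_j\cdots k_i, \]
where $k'$ preserves $Q'$, and each $k_h$ lies in $N_0\cap G_{C_h}$ and stabilizes $W$. In particular $k_h\in K_{C_h}$, and $k_j\cdots k_i$ takes $e$ to $e'$.

Slide the original polygon at $j$ by $k_j^{-1}$, then at $j-1$ by $k_{j-1}^{-1}$, and so on down to $i$. By Lemma \ref{moves} it suffices to lift the result. If $i=j$, the slide folds $e'$ onto $e$ and so shortens $\tau_i$. The other $\tau_h$ keep their lengths, and we are done by induction.

If $i<j$, the slides preserve the length of every $\tau_h$. Reusing the notation for the new polygon, we now have that $\tau_i$ ends with $e$, the vertices $x_i,\dots,x_{j-1}$ lie in $W$, and $\tau_j$ begins by crossing $e$ in the opposite direction. Let $Q^-$ be the coset of $A_{\lk(v)}$ adjacent to $e$ on the side away from $W$, and let $\pi$ be its gate map. Replace $x_h$ by $\pi(x_h)$ for $i\leq h<j$. For $i<h<j$, replace $C_h$ by the piece $\pi(C_h)$ supplied by Lemma \ref{gates}. Both $C_i$ and $C_j$ meet $Q^-$, so $\pi(x_i)\in C_i$ and $\pi(x_{j-1})\in C_j$ by (G1).

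We have produced a $K$-polygon in $\calf$ with the same holonomy, in which $\tau_i$ and $\tau_j$ have each lost an edge. It lifts by induction. The group of each of its pieces is contained in the group of the piece it replaced, so the polygon we started from lifts too.
\end{proof}

Each $C\in\calf$ projects to a subtree of $\overline T$. We make this a piece by giving it the image of $N_0\cap G_C$ in $F$. The resulting family satisfies the hypotheses of Lemma \ref{trees}, so some finite-index subgroup $F'<F$ has property $P_m$ for it. Let $N$ be the preimage of $F'$ in $N_0$.

Consider an $N$-polygon in $\calf$ of length $l\leq m$, with holonomy $n$. It projects to an $F'$-polygon in $\overline T$, which lifts. Hence $n\in n_l\cdots n_1K$ for some $n_i\in N_{C_i}$. Slide at $l$ by $n_l^{-1}$, then at $l-1$ by $n_{l-1}^{-1}$, and so on. The holonomy of the resulting polygon lies in $K$, so it lifts by the claim. Since $K<N$, Lemma \ref{moves} shows that the original $N$-polygon lifts.
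\end{proof}

\begin{cor}\label{exact}
Let $H$ act properly, cocompactly and virtually specially on a $\cat$ cube complex $M$, whose hyperplanes are colored $H$-invariantly. For a set of colors $S$ and a vertex $x$, let $M_S(x)$ be the set of vertices that can be reached from $x$ by crossing only hyperplanes with colors in $S$. Then there is a finite-index subgroup $H'<H$ such that
\[ H'M_S(x)\cap H'M_T(x)=H'M_{S\cap T}(x) \]
for every vertex $x$ and all sets of colors $S$ and $T$.
\end{cor}

\begin{proof}
By Theorem \ref{HW embed}, after passing to a finite-index subgroup we may regard $M$ as a convex subcomplex $Z$ of some $X_\Gamma$, with $H<A_\Gamma$, so that the label of a hyperplane determines its color. Each $M_S(x)$ is then a leaf of $Z$, and its group lies in $H$. Take $N$ from Proposition \ref{polygons} with $m=2$ and $U$ the set of all labels, and put $H'=H\cap N$.

Suppose that $y\in M_S(x)$ and $hy\in M_T(x)$, where $h\in H'$. The vertices $y,x,hy$ and these two leaves form an $N$-polygon. Therefore $h=h_2h_1$, where $h_1\in H'$ preserves $M_S(x)$ and $h_2\in H'$ preserves $M_T(x)$. Then $h_1y=h_2^{-1}hy$ lies in $M_S(x)\cap M_T(x)=M_{S\cap T}(x)$. This proves one inclusion, and the other is clear.
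\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Separating median-cocompact subgroups}\label{sec:separability}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Throughout this section $A=A_\Gamma$ has generating set $V$. We prove the two conclusions of Theorem \ref{median sep} together, using each to establish the other. The first lemma completes partial bijections to permutations, in the tradition of \cite{Hall} and of the canonical completion of \cite{HW}. The way in which it makes generators commute, by limiting the coordinates that each can read and write, is that of Zielonka's asynchronous automata \cite{Zielonka}.

\begin{lemma}\label{special implies sep}
Suppose $H<A$ acts cofinitely and virtually specially on a connected median subalgebra $M\subset X_\Gamma$ that contains $1$. Then for each $S\subset V$, every element of $M$ in the profinite closure of $HA_S$ lies in $HA_S$.
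\end{lemma}

\begin{proof}
Color the hyperplanes of $M$ by their labels in $V$, and let $H'$ be given by Corollary \ref{exact}. Since $M$ is isometrically embedded and cosets are convex, $M_R(x)=M\cap xA_R$ for $x\in M$ and $R\subset V$. For $w\in V$ and $x\in M$, define
\[ \xi_w(x)=H'xA_{V-\{w\}}. \]
These double cosets form a finite set $\Omega_w$ as $x$ ranges over $M$. Put $\Omega=\prod_{w\in V}\Omega_w$, and let $\xi\colon M\to\Omega$ have coordinates $\xi_w$. Repeated use of Corollary \ref{exact} shows that, for $x,y\in M$ and $R\subset V$,
\begin{equation}\label{coordinates}
\xi_w(x)=\xi_w(y)\ \text{ for all } w\notin R\quad\Longleftrightarrow\quad y\in H'xA_R.
\end{equation}

We now define a right action of $A$ on $\Omega$. Fix $v\in V$. Let $\Omega^v$ be the product of the $\Omega_w$ with $w\notin\lk(v)$, one of which is $\Omega_v$, and let $\xi^v\colon M\to\Omega^v$ be the corresponding part of $\xi$. Consider the assignment
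\[ \xi^v(x)\longmapsto\xi^v(xv),\qquad\text{for all $x$ such that $x,xv\in M$}. \]
As $v$ centralizes $A_{\lk(v)}$, we have $y\in H'xA_{\lk(v)}$ if and only if $yv\in H'xvA_{\lk(v)}$. By (\ref{coordinates}), the assignment is thus a well-defined injection from a subset of $\Omega^v$ to $\Omega^v$. It changes only the $v$-coordinate, because $\xi_w(xv)=\xi_w(x)$ for $w\neq v$. Working separately with each value of the remaining coordinates, extend it to a permutation of $\Omega^v$ that changes only the $v$-coordinate. Let $\sigma_v$ be the product of this permutation with the identity on the coordinates in $\lk(v)$.

Suppose $v$ and $w$ are adjacent. Then $\sigma_v$ changes only the $v$-coordinate, in a way that does not depend on the $w$-coordinate, and the same holds with $v$ and $w$ exchanged. Hence $\sigma_v$ and $\sigma_w$ commute, and the $\sigma_v$ define a right action of $A$ on the finite set $\Omega$.

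By construction $\xi(x)\cdot v=\xi(xv)$ whenever $x,xv\in M$. Since $M$ is connected,
\[ \xi(1)\cdot x=\xi(x)\qquad\text{for all } x\in M. \]
Let $\calu$ be the set of $g\in A$ such that $\xi(1)\cdot g$ agrees with $\xi(1)$ in every coordinate outside $S$. It is a union of cosets of the kernel of the action, so it is closed. It contains $H'A_S$, because $H'$ fixes $\xi(1)$ and $A_S$ changes only coordinates in $S$. On the other hand, $\calu\cap M\subset H'A_S$ by (\ref{coordinates}).

Finally, write $H$ as a finite union of cosets $h_jH'$. The set $\bigcup_jh_j\calu$ is closed and contains $HA_S$. Since $M$ is $H$-invariant, this set meets $M$ only in elements of $HA_S$.
\end{proof}

\begin{prop}\label{induction}
Let $H<A$ be median-cocompact in $X_\Gamma$. Then:
\begin{enumerate}
\item\label{one} $H$ acts virtually specially on every connected median subalgebra on which it acts cofinitely.
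\item\label{two} $HA_S$ is separable in $A$ for every $S\subset V$.
\end{enumerate}
\end{prop}

\begin{proof}
Assertion (\ref{one}) implies assertion (\ref{two}). Indeed, given $g\notin HA_S$, Lemma \ref{connected} provides a connected cofinite median subalgebra containing $1$ and $g$, and Lemma \ref{special implies sep} shows that $g$ is not in the closure of $HA_S$. We prove (\ref{one}) by induction on $|V|$, the case $V=\emptyset$ being trivial.

Let $M$ be as in (\ref{one}). We check the hypotheses of Theorem \ref{HW criterion}. The stabilizer of a hyperplane of $M$ labeled $a$ is the intersection of $H$ with a conjugate of $A_{\lk(a)}$, so it is separable in $H$.

Now take two crossing hyperplanes of $M$. After translating $M$ and conjugating $H$, we may assume that they cross in a square with vertices $1$, $a$, $b$, $ab$, where $a,b\in V$. Put $S=\lk(a)$ and $T=\lk(b)$. The two stabilizers are $H_S=H\cap A_S$ and $H_T=H\cap A_T$. Let $g\in H$ lie in the closure of $H_SH_T$ in the profinite topology of $A$. It suffices to prove that $g\in H_SH_T$.

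The group $H_S$ acts cofinitely on the median subalgebra $M\cap A_S$, and $S$ is a proper subset of $V$. By the inductive hypothesis, $H_SA_{S\cap T}$ is separable in $A_S$. This set contains $\rho_S(H_SH_T)$, and $\rho_S$ is continuous, so
\[ \rho_S(g)\in H_SA_{S\cap T}. \]
The continuous map $x\mapsto\rho_S(x)^{-1}x$ sends $A_SA_T$ into the closed subgroup $A_T$. Hence $g\in\rho_S(g)A_T\subset H_SA_T$. Write $g=ht$ with $h\in H_S$ and $t\in A_T$. Then $t=h^{-1}g\in H\cap A_T=H_T$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{median sep}]
Let $H<G$ be median-cocompact, and take $G_0<A_\Gamma$ and $X\subset X_\Gamma$ as in Theorem \ref{HW embed}. Since $X$ is convex, $H_0=H\cap G_0$ is median-cocompact in $X_\Gamma$. By Lemma \ref{connected} and Proposition \ref{induction}(\ref{one}), $H$ acts cocompactly on a connected median subalgebra of $X$, and the restriction of this action to $H_0$ is virtually special. So $H$ is virtually compact special.

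By Proposition \ref{induction}(\ref{two}) with $S=\emptyset$, the subgroup $H_0$ is separable in $A_\Gamma$. It is therefore separable in $G_0$, and hence in $G$. The group $H$ is a finite union of cosets of $H_0$, so it is separable in $G$ as well.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Medians and quasiconvexity}\label{sec:quasiconvex}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Here we deduce Theorem \ref{cat0 sep} from Theorem \ref{median sep}. Let $G$ act properly, cocompactly and virtually specially on $X$, and fix a vertex $o$.

\begin{dfn}
A subgroup $H<G$ is \emph{weakly quasiconvex} if there is $R_0$ such that any two points of $Ho$ are joined by some combinatorial geodesic in the $R_0$-neighborhood of $Ho$.
\end{dfn}

A $\cat$-quasiconvex subgroup is weakly quasiconvex. Indeed, the $\cat$ geodesic between two vertices crosses exactly the hyperplanes that separate them, once each. Crossing these hyperplanes in the same order, with ties broken arbitrarily, gives a combinatorial geodesic all of whose vertices belong to cubes met by the $\cat$ geodesic.

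\begin{lemma}\label{stable}
Let $H$ be weakly quasiconvex. For each $R$ there is $R'$ such that any two vertices within $R$ of $Ho$ are joined by a geodesic in the $R'$-neighborhood of $Ho$.
\end{lemma}

\begin{proof}
Two such vertices $a$ and $b$ are joined by an edge path $\gamma$ of length at most $d(a,b)+4R$ in the $(R+R_0)$-neighborhood of $Ho$. At most $2R$ hyperplanes are crossed more than once by $\gamma$.

Let $\calw_t$ be the set of hyperplanes in $\calw(a,b)$ that $\gamma$ has crossed by time $t$. A hyperplane that separates $a$ from a member of $\calw_t$ is itself in $\calw_t$. Hence $\calw_t=\calw(a,z_t)$ for a vertex $z_t\in I(a,b)$, and the $z_t$ trace out a geodesic from $a$ to $b$. Any hyperplane separating $z_t$ from $\gamma(t)$ is crossed more than once by $\gamma$. So we may take $R'=3R+R_0$.
\end{proof}

\begin{prop}\label{weak implies median}
Let $H<G$ be weakly quasiconvex. If $G$ does not contain $\Z^3$, or if $H$ is hyperbolic, then $H$ is median-cocompact.
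\end{prop}

\begin{proof}
Let $a_1,a_2,a_3\in Ho$, with indices taken modulo $3$, and let $\mu$ be their median. By Lemma \ref{connected} it suffices to bound $d(\mu,Ho)$ independently of the $a_i$.

Suppose first that $H$ is hyperbolic. Weak quasiconvexity implies that the orbit map of $H$ is a quasi-isometric embedding. Join the $a_i$ in pairs by geodesics in the $R_0$-neighborhood of $Ho$. These correspond to a triangle of uniform quasigeodesics in $H$, so some point $p\in Ho$ lies within a uniform distance $\delta$ of all three. A hyperplane separating $p$ from $\mu$ separates $p$ from two of the $a_i$, and hence from the geodesic between them. Thus $d(p,\mu)\leq3\delta$.

Now suppose that $G$ does not contain $\Z^3$. Take $G_0<A_\Gamma$ and $X\subset X_\Gamma$ as in Theorem \ref{HW embed}, and let $L$ be the number of $G_0$-orbits of vertices of $X$. Say that vertices $x$ and $y$ are \emph{orthogonal} if every hyperplane of $\calw(\mu,x)$ crosses every hyperplane of $\calw(\mu,y)$.

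We claim that no three vertices $b_1,b_2,b_3$ at distance $L$ from $\mu$ are pairwise orthogonal. Otherwise, let $S_i$ be the set of labels of $\calw(\mu,b_i)$. The $S_i$ are disjoint and span a join in $\Gamma$. A geodesic from $\mu$ to $b_i$ has two vertices in the same $G_0$-orbit, so $G_0\cap\mu A_{S_i}\mu^{-1}$ is non-trivial. Non-trivial elements of these three groups generate $\Z^3$, a contradiction.

We now move the $a_i$ towards $\mu$ by a sequence of steps, applied to the indices $1,2,3,1,2,3,\dots$ in turn. We stop as soon as some $a_i$ is within $L$ of $\mu$. A step at $i$ replaces $a_i$ by a vertex of $I(\mu,a_i)$, so the median of the triple remains $\mu$.

To perform the step, join $a_i$ to $a_{i+1}$ by a geodesic supplied by Lemma \ref{stable}. The set of hyperplanes that it crosses is the disjoint union of $\calw(\mu,a_i)$ and $\calw(\mu,a_{i+1})$. Let $z$ be the first vertex at which it has crossed $L$ hyperplanes of the second set, and put
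\[ a_i'=\med(\mu,a_i,z),\qquad b_{i+1}=\med(\mu,a_{i+1},z). \]
Then $\calw(\mu,z)$ is the disjoint union of $\calw(\mu,a_i')$ and $\calw(\mu,b_{i+1})$, and
\[ d(a_i',z)=d(\mu,b_{i+1})=L. \]
For a hyperplane from each of these two sets, the vertices $\mu$, $a_i'$, $b_{i+1}$, $z$ lie in four different intersections of halfspaces. So $a_i'$ and $b_{i+1}$ are orthogonal. The step consists of replacing $a_i$ by $a_i'$.

By Lemma \ref{stable}, after $t$ steps the $a_i$ lie within a distance of $Ho$ that is bounded in terms of $t$. It is therefore enough to bound the number of steps before we stop.

Let $B_i$ be the set of vertices of $I(\mu,a_i)$ at distance $L$ from $\mu$. These sets can only shrink as the process runs, and their sizes are bounded in terms of $X$ and $L$. Suppose that none of them changes during three consecutive steps. These steps produce vertices $b_1,b_2,b_3$. At the end of the three steps, $b_i$ still lies in $B_i\subset I(\mu,a_i)$, and $b_{i+1}$ is orthogonal to $a_i$. Hence $b_{i+1}$ is orthogonal to $b_i$ for each $i$, contrary to the claim. So $|B_1|+|B_2|+|B_3|$ drops at least once in every three steps, and the number of steps is uniformly bounded.
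\end{proof}

\begin{proof}[Proof of Theorem \ref{cat0 sep}]
The subgroup $H$ is weakly quasiconvex. It is median-cocompact by Proposition \ref{weak implies median}, and so separable by Theorem \ref{median sep}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}\label{sec:examples}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{A twisted diagonal}

The diagonal of $F_2\times F_2$ is a retract, but to retract onto it one has to choose a factor. The subgroup below resembles a diagonal locally, and no choice can be made consistently.

\begin{proof}[Proof of Proposition \ref{no retract}]
Let $\Gamma$ have vertices $a_i$ for $i\in\Z/8$, with $a_i$ adjacent to $a_{i+3}$, $a_{i+4}$ and $a_{i+5}$. No sum of three of the numbers $3$, $4$, $5$ is divisible by $8$, so $\Gamma$ is triangle-free. Put $h_i=a_ia_{i+4}$, so that $h_{i+4}=h_i$, and let $H=\langle h_0,h_1,h_2,h_3\rangle$.

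Each $h_i$ is represented by a diagonal of a square of the Salvetti complex. The link of the vertex of this complex is a graph with edges of length $\pi/2$. The ends of the four diagonals are the midpoints of eight pairwise disjoint edges of the link, so any two are at distance at least $\pi$. The rose formed by the diagonals is therefore locally convex for the $\cat$ metric. Hence $H$ is freely generated by $h_0,\dots,h_3$ and is $\cat$-quasiconvex.

Suppose that $r$ retracts a finite-index subgroup of $A_\Gamma$ onto $H$. Choose $n>0$ so that this subgroup contains every $a_i^n$, and put $r_i=r(a_i^n)$. Since $r_i$ commutes with $h_i$, it is a power of $h_i$. Moreover $r_ir_{i+4}=h_i^n$, so at least one of $r_i$ and $r_{i+4}$ is non-trivial.

If $r_i\neq1$, then $r_{i+5}$ is a power of $h_{i+1}$ that commutes with a non-trivial power of $h_i$. Hence $r_{i+5}=1$, and so $r_{i+1}\neq1$. Iterating shows that every $r_j$ is non-trivial, which contradicts $r_{i+5}=1$.
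\end{proof}

This subgroup is separable by Corollary \ref{triangle-free}.

\subsection{The remaining case}

The hypotheses of Proposition \ref{weak implies median} cannot simply be dropped. The subgroup of $\Z^3$ defined by $x+y+z=0$ is $\cat$-quasiconvex. It contains $(-2n,n,n)$, $(n,-2n,n)$ and $(n,n,-2n)$, whose median is $(n,n,n)$, so it is not median-cocompact. This particular subgroup is of course separable. We do not know whether every $\cat$-quasiconvex subgroup of a right-angled Artin group of dimension at least three is separable.

\end{document}
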